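\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\swapnumbers

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem*{Main}{Main Theorem}

\theoremstyle{remark}
\newtheorem{Remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\Exp}{{\mathcal Exp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Square integrability on symmetric spaces]
{A short proof of the square integrability criterion\\
for $p$-adic symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of the Kato--Takano criterion for square integrability
on a $p$-adic symmetric space is given. It passes through a third
equivalent condition, the decay of matrix coefficients along
one-parameter subgroups. The relative Cartan decomposition is not
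assumed, but is proved on the way.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-archimedean local field of odd residual characteristic,
$G$ the group of $F$-points of a connected reductive $F$-group, and $H$
the fixed point group of an $F$-involution $\sigma$. An admissible
representation $(\pi,V)$ of $G$ with an $H$-invariant linear form
$\lambda$ is mapped to functions on $G/H$ by its
{\it $H$-matrix coefficients}
$$
\varphi_v(g)=\langle\lambda,\pi(g^{-1})v\rangle\quad(v\in V,\ g\in G).
$$
Suppose that $Z_0$, the largest central split torus inverted by $\sigma$,
acts by a unitary character. Then $\pi$ is called {\it $H$-square
integrable with respect to $\lambda$} if every $|\varphi_v|$ is square
integrable on $G/Z_0H$.

For ordinary matrix coefficients, square integrability is decided by the
exponents of Jacquet modules (Casselman \cite[4.4.6]{C}). Kato and Takano
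\cite[Theorem 4.7]{KT2} extended this to symmetric spaces. Their
statement involves a linear form $r_P(\lambda)$ on the Jacquet module
$V_P$ along a $\sigma$-split parabolic subgroup $P$, introduced in
\cite{KT1} and \cite{L}, and the set $\Exp_{S_P}(\pi_P,r_P(\lambda))$ of
exponents on whose generalized eigenspaces this form is non-zero. The
definitions are in Section 1.

\begin{Main}[Kato--Takano]
The following are equivalent: $\pi$ is $H$-square integrable with
respect to $\lambda$; one has $|\chi(s)|<1$ whenever $P$ is a
$\sigma$-split parabolic subgroup,
$\chi\in\Exp_{S_P}(\pi_P,r_P(\lambda))$, and
$s\in S_P^-\setminus Z_0S_P^1$.
\end{Main}

The proof in \cite{KT2} starts from the relative Cartan decomposition of
Benoist--Oh \cite{BO} and Delorme--S\'echerre \cite{DS}. For sufficiency,
it cuts the dominant cone into pieces along the walls, proves an
asymptotic formula uniform on each piece, and sums exponential
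polynomials in several variables. For necessity, it proves a disjointness
theorem and reduces to maximal parabolic subgroups by the transitivity of
$r_P$. The proof below replaces all this by three observations.

\begin{itemize}
\item Two involutions in one double coset of a pro-$p$ group are
conjugate under that group. This gives the relative Cartan decomposition,
and also the exact shape and volume of the orbits that occur in it.
\item Orbits of different volumes are disjoint. This is all the
disjointness that is needed.
\item On the whole closed cone, walls included, the normalized
coefficients of a given level lie in a finite dimensional space stable
under translation. So decay along each generator of the cone forces
geometric decay on the cone.
\end{itemize}

Jacquet modules are then needed only along one ray at a time. Restricted
root systems and the classification of $\sigma$-split parabolic subgroups
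do not appear. Beyond basic structure theory, we quote three facts, all
about $G$ alone: the Bruhat decomposition for a pro-$p$ Iwahori subgroup,
the existence of Iwahori factorizations, and Casselman's theorem on
canonical liftings, which is needed already to define $r_P$.

Several ingredients have precedents. The use of an odd pro-$p$ group to
obtain the Cartan decomposition is the idea of \cite{DS}, where it is
carried out in the building. Iwahori orbits on $G/H$ are described in
\cite{Br} and \cite{Sh}, and Borel orbits in \cite{Sp}. Versions of
Proposition \ref{orbit} are in \cite[4.6]{KT1}, \cite[2.5]{KT2} and
\cite[\S6.3]{D}, and Proposition \ref{coeff}\,(3) is in \cite[5.5]{KT1}
and \cite{L}. Our finite dimensional space is a variant of the action of
the dominant cone on $V^K$ by Hecke operators, used by Casselman
\cite[\S4.1]{C} and Bernstein \cite{Be}. What is offered here is the
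shorter route through these ingredients, each of which is proved below.

Section 1 fixes the notation. Section 2 contains the geometry of $G/H$,
and Section 3 its consequences for $H$-matrix coefficients. The theorem
is proved in Section 4 and illustrated in Section 5.

\section{Notation and definitions}

\subsection{Basic notation}\label{basic}

Let $p\neq2$ be the residual characteristic of $F$, $|\cdot|_F$ the
normalized absolute value, and $\varpi$ a uniformizer. Algebraic
$F$-groups are written in boldface and their groups of $F$-points in
italics. For an $F$-split torus ${\bf A}$, let $A^1$ be the maximal
compact subgroup of $A$. The map $\mu\mapsto\mu(\varpi)$ identifies the
cocharacter group of ${\bf A}$ with a lattice $\Lambda({\bf A})\subset A$,
and $A=\Lambda({\bf A})\times A^1$.

The {\it $(\sigma,F)$-split component} of a $\sigma$-stable connected
reductive subgroup of ${\bf G}$ is its largest central $F$-split torus on
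which $\sigma$ acts by inversion. That of ${\bf G}$ is ${\bf Z}_0$. An
$F$-cocharacter $\mu$ of ${\bf G}$ is {\it $\sigma$-split} if
$\sigma\circ\mu=\mu^{-1}$.

\subsection{$\sigma$-split parabolic subgroups}\label{parab}

We call a parabolic $F$-subgroup ${\bf P}$ {\it $\sigma$-split} when
${\bf P}^-=\sigma({\bf P})$ is opposite to it. Then
${\bf P}={\bf M}{\bf U}$ and ${\bf P}^-={\bf M}{\bf U}^-$ with
${\bf M}={\bf P}\cap{\bf P}^-$ and ${\bf U}^-=\sigma({\bf U})$. Let
${\bf A}_P$ be the largest central $F$-split torus of ${\bf M}$, and
${\bf S}={\bf S}_P$ the $(\sigma,F)$-split component of ${\bf M}$. For
$0<\varepsilon\leqq1$ put
$$
A_P^-(\varepsilon)=\{a\in A_P\mid |a^\alpha|_F\leqq\varepsilon
\text{ for all roots $\alpha$ of ${\bf A}_P$ in }
\operatorname{Lie}{\bf U}\},
$$
$$
S^-(\varepsilon)=S\cap A_P^-(\varepsilon),\qquad S^-=S^-(1),\qquad
\Lambda_P^-=\Lambda({\bf S})\cap S^-.
$$
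The monoid $\Lambda_P^-$ consists of the lattice points of a rational
polyhedral cone, so it is finitely generated (Gordan's lemma).

For an $F$-cocharacter $\mu$, let ${\bf P}_\mu$ be the parabolic subgroup
whose Lie algebra is the sum of the non-negative weight spaces of $\mu$.
If $\mu$ is $\sigma$-split, so is ${\bf P}={\bf P}_\mu$. In that case
$\mu(\varpi)\in\Lambda_P^-$, and for each $\varepsilon$ we have
$\mu(\varpi)^n\in S^-(\varepsilon)$ for all large $n$. Every
$\sigma$-split ${\bf P}$ arises in this way: write ${\bf P}={\bf P}_\nu$
with $\nu$ a cocharacter of ${\bf A}_P$, and take
$\mu=\nu\cdot(\sigma\circ\nu)^{-1}$. In particular $S^-(\varepsilon)$ is
never empty.

For $s$ in an $F$-split torus of $G$, put
$$
\delta(s)=\prod_z\min(1,|z|_F),
$$
where $z$ runs over the eigenvalues of $\operatorname{Ad}(s)$ on
$\operatorname{Lie}{\bf G}$, with multiplicity. On each $S_P^-$, this is
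the modulus character $\delta_P$. If $s=\mu(\varpi)s_1\in S^-$ with
$\mu(\varpi)\in\Lambda({\bf S})$ and $s_1\in S^1$, then
\begin{equation}\label{central}
\delta(s)=1\iff\mu\text{ is central in }{\bf G}\iff s\in Z_0S^1.
\end{equation}

\subsection{Adapted subgroups}\label{adapted}

Let $P$ be $\sigma$-split. For an open compact subgroup $K$, write
$U_K=U\cap K$, and similarly $M_K$, $U_K^-$. We say that $K$ is
{\it adapted} to $P$ if it is a $\sigma$-stable pro-$p$ group and has the
Iwahori factorization
$$
K=U_K^-M_KU_K,\qquad aU_Ka^{-1}\subset U_K,\quad
a^{-1}U_K^-a\subset U_K^-\quad(a\in A_P^-(1)).
$$
There are arbitrarily small open compact subgroups $K'$ with this
factorization \cite[1.4.4]{C}, and small open compact subgroups are
pro-$p$. Since expressions in $U^-MU$ are unique, $K'\cap\sigma(K')$ is
then adapted. These are the groups used in \cite[4.3]{KT1}. For an
adapted $K$ we put
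$$
L=U_K^-M_K=K\cap P^-.
$$
Thus $K=LU_K=U_KL$, and $L\subset sLs^{-1}$ for $s\in S^-$.

\subsection{Exponents with respect to $\lambda$}\label{exp}

Throughout, $(\pi,V)$ is an admissible representation of $G$ on which
$Z_0$ acts by a unitary character, and $\lambda\in(V^*)^H$. We fix a
$G$-invariant measure on $G/Z_0H$. The projection $V\to V^K$ given by
averaging over $K$ is denoted by $p_K$.

Let $P$ be $\sigma$-split, and $j_P:V\to V_P$ the projection onto the
Jacquet module, on which $M$ acts by
$\pi_P(m)j_P(v)=\delta_P(m)^{-1/2}j_P(\pi(m)v)$. Casselman's theorem
\cite[\S4.1]{C} (see also \cite[Chapter VI]{R}) reads as follows.

{\it For each $K$ adapted to $P$ there is an $\varepsilon_K$ such that
the space $p_K(\pi(a)V^K)$ is the same for all
$a\in A_P^-(\varepsilon_K)$, and $j_P$ maps it isomorphically onto
$V_P^{M_K}$.}

The vectors in this space are the {\it canonical liftings} for $K$. The
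linear form $r_P(\lambda)$ on $V_P$ is defined on each $V_P^{M_K}$ by
\begin{equation}\label{rP}
\langle r_P(\lambda),j_P(w)\rangle=\langle\lambda,w\rangle
\quad(w\text{ a canonical lifting for }K).
\end{equation}
This is the definition in \cite[3.2]{KT2}. Its independence of $K$ is
checked in Remark \ref{indep}.

The spaces $V_P^{M_K}=j_P(V^K)$ are finite dimensional and $S$-stable,
and they exhaust $V_P$. Hence $V_P$ is the direct sum of generalized
eigenspaces $(V_P)_{\chi,\infty}$ for quasi-characters $\chi$ of $S$.
We put
$$
\Exp_S(\pi_P,r_P(\lambda))=
\{\chi\mid r_P(\lambda)\neq0\text{ on }(V_P)_{\chi,\infty}\}.
$$

\section{Relative Cartan decomposition}

In this section we cover $G/H$ by translates of orbits of an adapted
subgroup, and compute the volumes of these orbits. Both results come from
Lemma \ref{inv}.

\subsection{The symmetric space as a set of involutions}

Form the semidirect product $\widehat G=G\sqcup Gx_0$, in which $x_0^2=1$
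and $x_0gx_0=\sigma(g)$. Write $g*x=gxg^{-1}$. As $H$ is the centralizer
of $x_0$ in $G$, the map $gH\mapsto g*x_0$ is a bijection of $G/H$ onto
the set of involutions $X=G*x_0$.

Let $u$ lie in a compact pro-$p$ subgroup of $G$. Since $p$ is odd, $u$
has a unique square root $u^{1/2}$ in the closure of the group it
generates. An element of $\widehat G$ which centralizes or inverts $u$
does the same to $u^{1/2}$. This gives the pro-$p$ form of a familiar
fact about dihedral groups.

\begin{Lemma}\label{inv}
Let $J$ be a compact pro-$p$ subgroup of $G$, and let $x,y\in Gx_0$ be
involutions. If $y\in JxJ$, then $y\in J*x$.
\end{Lemma}

\begin{proof}
After conjugating $y$ by an element of $J$, we have $y=ux$ with $u\in J$.
The relations $x^2=y^2=1$ say that $x$ inverts $u$. So $x$ inverts
$u^{1/2}$, and $u^{1/2}xu^{-1/2}=ux=y$.
\end{proof}

\subsection{The Bruhat decomposition}\label{bruhat}

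Let ${\bf A}$ be a maximal $F$-split torus of ${\bf G}$ and $N$ its
normalizer in $G$. The quotient $N/A$ is compact. Let $B$ be the pro-$p$
Iwahori subgroup attached to an alcove in the apartment of ${\bf A}$; it
is an open compact pro-$p$ subgroup of $G$. The pairs $({\bf A},B)$ form
one $G$-conjugacy class, which is preserved by $F$-automorphisms of
${\bf G}$ (see \cite[\S\S1--3]{T}). The Bruhat decomposition
\cite[Proposition 3.35]{V} states that {\it $J=N\cap B$ is normal in $N$,
and $n\mapsto BnB$ induces a bijection $N/J\to B\backslash G/B$}.

Choose $\theta\in Gx_0$ normalizing both ${\bf A}$ and $B$. Then
$\widehat N=N\sqcup N\theta$ is the normalizer of ${\bf A}$ in
$\widehat G$, and it normalizes $J$ and $\Lambda=\Lambda({\bf A})$.
Multiplying by $\theta$ on the right, we get a bijection
\begin{equation}\label{bij}
N\theta/J\longrightarrow B\backslash Gx_0/B,\qquad n\mapsto BnB.
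\end{equation}

\begin{Proposition}\label{cartan}
There are a compact subset $\Omega$ of $G$ and a finite set $\mathcal P$
of $\sigma$-split parabolic subgroups such that
$$
G=\bigcup_{P\in\mathcal P}\ \bigcup_{s\in\Lambda_P^-}\Omega s^{-1}H.
$$
\end{Proposition}

\begin{proof}
Let $x\in X$, say $x\in BnB$ with $n\in N\theta$. Since $x=x^{-1}$, also
$x\in Bn^{-1}B$, so $n^2\in J$ by \eqref{bij}. The square root of $n^2$
in $J$ commutes with $n$, so $y=(n^2)^{-1/2}n$ is an involution in $Jn$.
By Lemma \ref{inv}, $x\in B*y$. Thus $X=B*(X\cap N\theta)$.

The normal subgroups $J$ and $\Lambda$ of $\widehat N$ meet trivially, so
their product is direct. The subgroup $J\times\Lambda^2$ of $N$, where
$\Lambda^2=\{a^2\mid a\in\Lambda\}$, is open and cocompact, hence of
finite index. From each of its cosets in $N\theta$ that meets $X$, choose
one element $y_i=g_i*x_0$. Any $y\in X\cap N\theta$ is then of the form
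$$
y=za^{-2}y_i\qquad(z\in J,\ a\in\Lambda).
$$
As $y$ and $y_i$ are involutions, $y_i$ inverts $za^{-2}$. So it inverts
the component $a^{-2}$, and hence $a$, because $\Lambda$ is torsion free.
Therefore $y=z\cdot(a^{-1}*y_i)$, and $y\in J*(a^{-1}*y_i)$ by Lemma
\ref{inv}.

Consequently every $g\in G$ lies in a set $Ba^{-1}g_iH=Bg_is^{-1}H$,
where $s=g_i^{-1}ag_i$ and $y_i$ inverts $a$. Here $s=\mu(\varpi)$ for a
cocharacter $\mu$ of ${\bf A}_i=g_i^{-1}{\bf A}g_i$. The element
$x_0=g_i^{-1}y_ig_i$ normalizes ${\bf A}_i$ and inverts $s$, so $\mu$ is
$\sigma$-split and $s\in\Lambda_{P_\mu}^-$. Only finitely many $P_\mu$
occur, since $P_\mu$ is determined by $i$ and the signs of the roots of
${\bf A}_i$ on $\mu$. Take $\Omega=\bigcup_iBg_i$.
\end{proof}

Now let $P$ be any $\sigma$-split parabolic subgroup and $K$ adapted to
$P$. Let $o$ be the base point of $G/Z_0H$. For $s\in S^-$ consider the
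open compact orbit $O_s=Ks^{-1}o$, and put $c_K=\vol(O_1)>0$.

\begin{Proposition}\label{orbit}
For all $s\in S^-$, one has
$$
Ks^{-1}H=Ls^{-1}H\qquad\text{and}\qquad\vol(O_s)=c_K\,\delta(s)^{-1}.
$$
\end{Proposition}

\begin{proof}
Put $x=s^{-1}*x_0$. Then
$$
xU_Kx=s^{-1}\sigma(sU_Ks^{-1})s\subset s^{-1}U_K^-s\subset L,
$$
so that $U_Kx\subset xL$ and $xU_K\subset Lx$. Hence
$$
KxK=LU_KxK\subset LxK=LxU_KL\subset LxL.
$$
Lemma \ref{inv} for the group $L$ gives $K*x=L*x$, which is the first
assertion.

It follows that $O_1=Lo$ and $sO_s=L_so$, where
$L_s=sLs^{-1}=(sU_K^-s^{-1})M_K$. Since $P^-\cap H\subset P^-\cap P=M$
and $Z_0\subset M$, the stabilizer of $o$ in $L_s$ is contained in
$L_s\cap M=M_K\subset L$. So $L_so$ is a disjoint union of
$$
[L_s:L]=[sU_K^-s^{-1}:U_K^-]=\delta(s)^{-1}
$$
translates of $Lo$.
\end{proof}

\section{$H$-matrix coefficients on a cone}

In this section we translate Proposition \ref{orbit} into statements on
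$H$-matrix coefficients.

\subsection{Normalized coefficients}

For $v\in V$ and $s$ in an $F$-split torus of $G$, put
$$
f_v(s)=\delta(s)^{-1/2}\langle\lambda,\pi(s)v\rangle
=\delta(s)^{-1/2}\varphi_v(s^{-1}).
$$
No parabolic subgroup enters this definition. If $s$ and $t$ lie in the
same cone $S^-$, then
\begin{equation}\label{shift}
f_v(st)=f_{v_t}(s),\qquad\text{where }v_t=\delta(t)^{-1/2}\pi(t)v.
\end{equation}

\begin{Proposition}\label{coeff}
Let $P$ be a $\sigma$-split parabolic subgroup and $K$ adapted to $P$.

$(1)$ For $v\in V^L$ and $s\in S^-$, one has $f_v(s)=f_{p_K(v)}(s)$ and
$$
\int_{O_s}|\varphi_v(g)|^2dg=c_K\,|f_v(s)|^2.
$$

$(2)$ The space $\mathcal F=\{f_v|_{S^-}\mid v\in V^L\}$ is finite
dimensional, and is stable under the translations
$(R_tf)(s)=f(st)$, $t\in S^-$.

$(3)$ For $v\in V^K$ and $s\in S^-(\varepsilon_K)$, one has
$$
f_v(s)=\langle r_P(\lambda),\pi_P(s)j_P(v)\rangle.
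$$
\end{Proposition}

\begin{proof}
(1) The function $\varphi_v$ is constant on $Ls^{-1}H=Ks^{-1}H$. Its
average over $Ks^{-1}$ is $\varphi_{p_K(v)}(s^{-1})$, which gives the
first formula. The second follows from $\vol(O_s)=c_K\delta(s)^{-1}$.

(2) By (1), $\dim\mathcal F\leqq\dim V^K<\infty$. If $v\in V^L$ and
$t\in S^-$, then $v_t$ is fixed by $tLt^{-1}\supset L$. So
$R_tf_v=f_{v_t}$ belongs to $\mathcal F$.

(3) The vector $w=\pi(s)v$ lies in $V^L$, and $p_K(w)$ is a canonical
lifting. Since $K=U_KL$, the vector $p_K(w)$ is an average of vectors
$\pi(u)w$ with $u\in U_K$, so $j_P(p_K(w))=j_P(w)$. By (1) at the
identity element and by \eqref{rP},
$$
\langle\lambda,w\rangle=\langle\lambda,p_K(w)\rangle
=\langle r_P(\lambda),j_P(w)\rangle
=\delta(s)^{1/2}\langle r_P(\lambda),\pi_P(s)j_P(v)\rangle.\qedhere
$$
\end{proof}

\begin{Remark}\label{indep}
The proof of (3) uses \eqref{rP} for the group $K$ only. Let $K'\subset K$
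be another adapted subgroup, and take
$s\in S^-(\varepsilon_K)\cap S^-(\varepsilon_{K'})$. The left side of (3)
does not involve $K$, so the forms defined by $K$ and by $K'$ agree on
$\pi_P(s)j_P(V^K)=V_P^{M_K}$. Thus $r_P(\lambda)$ is well defined.
\end{Remark}

\section{The main theorem}

We prove the Main Theorem together with the intermediate condition (ii)
below. Finite generation of $\pi$, which is assumed in \cite{KT2}, is not
needed.

\begin{Theorem}\label{main}
Let $(\pi,V)$ be an admissible representation of $G$ on which $Z_0$ acts
by a unitary character, and let $\lambda\in(V^*)^H$. The following are
equivalent.
\begin{enumerate}
\item[(i)] For every $\sigma$-split parabolic subgroup $P$, every
$\chi\in\Exp_S(\pi_P,r_P(\lambda))$ and every
$s\in S^-\setminus Z_0S^1$, one has $|\chi(s)|<1$.
\item[(ii)] For every $v\in V$ and every non-central $\sigma$-split
cocharacter $\mu$, one has $f_v(\mu(\varpi)^n)\to0$ as $n\to\infty$.
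\item[(iii)] $\pi$ is $H$-square integrable with respect to $\lambda$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Put $P=P_\mu$ and $s=\mu(\varpi)$, so that
$s\in S^-\setminus Z_0S^1$ by \eqref{central}. Take an adapted $K$ fixing
$v$. For large $n$ we have $s^n\in S^-(\varepsilon_K)$, and so
$$
f_v(s^n)=\langle r_P(\lambda),\pi_P(s)^nj_P(v)\rangle
$$
by Proposition \ref{coeff}\,(3). Decompose $j_P(v)$ into generalized
eigenvectors. The right side becomes a finite sum of terms
$\chi(s)^nQ_\chi(n)$, with $\chi\in\Exp_S(\pi_P,r_P(\lambda))$ and
polynomials $Q_\chi$. It tends to $0$ by (i).

\smallskip
(ii)$\Rightarrow$(iii). Let $v\in V$. By Proposition \ref{cartan}, it
suffices to integrate $|\varphi_v|^2$ over
$\bigcup_{s\in\Lambda_P^-}\Omega s^{-1}o$ for one $P\in\mathcal P$. The
set $\pi(\Omega^{-1})v$ is finite, so it is fixed by some $K$ adapted to
$P$. Cover $\Omega$ by finitely many cosets $\xi K$ with $\xi\in\Omega$.
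Take a finite set of generators of the monoid $\Lambda_P^-$, and let
$s_1,\dots,s_r$ be those not in $Z_0$. The domain of integration is
covered by the sets $\xi O_s$ with $s=s_1^{n_1}\cdots s_r^{n_r}$, and
$$
\int_{\xi O_s}|\varphi_v(g)|^2dg=c_K\,|f_{\pi(\xi^{-1})v}(s)|^2
$$
by Proposition \ref{coeff}\,(1). It is therefore enough to show that
\begin{equation}\label{sum}
\sum_{n_1,\dots,n_r\geqq0}|f(s_1^{n_1}\cdots s_r^{n_r})|^2<\infty
\qquad(f\in\mathcal F).
\end{equation}

Each $s_i$ is the value at $\varpi$ of a non-central $\sigma$-split
cocharacter. Put $R_i=R_{s_i}$. For $w\in V^L$ and $t\in S^-$,
\eqref{shift} and (ii) give
$$
(R_i^nf_w)(t)=f_{w_t}(s_i^n)\longrightarrow0\qquad(n\to\infty).
$$
Choose a norm on $\mathcal F$ with $|f(1)|\leqq\|f\|$. On a finite
dimensional space of functions, pointwise convergence is convergence in
norm. So $\|R_i^n\|\to0$. In particular some power of $R_i$ has norm less
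than $1$, and $\|R_i^n\|$ decays geometrically. Since
$f(s_1^{n_1}\cdots s_r^{n_r})=(R_1^{n_1}\cdots R_r^{n_r}f)(1)$, the sum
\eqref{sum} is at most
$$
\|f\|^2\prod_{i=1}^r\sum_{n\geqq0}\|R_i^n\|^2<\infty.
$$

\smallskip
(iii)$\Rightarrow$(i). Let $P$, $\chi$ and $s$ be as in (i). Take
$\bar v\in(V_P)_{\chi,\infty}$ with
$\langle r_P(\lambda),\bar v\rangle\neq0$. Replace $\bar v$ by the last
of the vectors $(\pi_P(s)-\chi(s))^k\bar v$, $k\geqq0$, on which
$r_P(\lambda)$ is non-zero. The binomial formula then gives
$$
\langle r_P(\lambda),\pi_P(s)^n\bar v\rangle=b\,\chi(s)^n\quad(n\geqq0),
\qquad b=\langle r_P(\lambda),\bar v\rangle\neq0.
$$
Choose an adapted $K$ with $\bar v\in V_P^{M_K}$, an element
$t\in S^-(\varepsilon_K)$, and $v\in V^K$ with
$j_P(v)=\pi_P(t)^{-1}\bar v$. All $s^nt$ lie in $S^-(\varepsilon_K)$, so
$f_v(s^nt)=b\,\chi(s)^n$ by Proposition \ref{coeff}\,(3).

We have $\delta(s)<1$ by \eqref{central}. So the $K$-orbits $O_{s^nt}$
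have pairwise different volumes by Proposition \ref{orbit}, and hence are
disjoint. By Proposition \ref{coeff}\,(1),
$$
c_K|b|^2\sum_{n\geqq0}|\chi(s)|^{2n}
\leqq\int_{G/Z_0H}|\varphi_v(g)|^2dg<\infty.
$$
Therefore $|\chi(s)|<1$.
\end{proof}

\begin{Remark}
The introduction of \cite{KT2} states the theorem for a unitary central
character, with the center $Z_G$ in place of $Z_0$. That form follows,
because $Z_GH/Z_0H$ is compact and because $S^-\cap Z_GS^1$ and
$S^-\cap Z_0S^1$ both equal $\{s\in S^-\mid\delta(s)=1\}$.
\end{Remark}

\section{An example}

Take $G=G_1\times G_1$ with $\sigma$ exchanging the factors. Let $\pi_1$
be an admissible representation of $G_1$ with unitary central character,
$\pi=\pi_1\otimes\widetilde\pi_1$, and $\lambda$ the natural pairing. The
$\sigma$-split cocharacters are the pairs $\mu=(\nu,\nu^{-1})$. With
$a=\nu(\varpi)$ we have
$$
f_{v\otimes\widetilde v}(\mu(\varpi)^n)
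=\delta_{P_\nu}(a)^{-n}\langle\widetilde v,\pi_1(a^{2n})v\rangle.
$$
Odd powers of $a$ are reached by replacing $v$ with $\pi_1(a)v$. So
conditions (ii) and (iii) of Theorem \ref{main} give the following form
of Casselman's criterion: $\pi_1$ is square integrable modulo the center
if and only if
$$
\langle\widetilde v,\pi_1(a^n)v\rangle
=o\bigl(\delta_{P_\nu}(a)^{n/2}\bigr)\qquad(n\to\infty)
$$
for all $v$, $\widetilde v$ and all non-central $F$-cocharacters $\nu$.

\begin{thebibliography}{KT2}

\bibitem[BO]{BO} Y. Benoist and H. Oh,
{\it Polar decomposition for $p$-adic symmetric spaces},
Int. Math. Res. Not. (2007); arXiv:math/0612305.

\bibitem[Be]{Be} J. Bernstein,
{\it Representations of $p$-adic groups},
Harvard lectures, notes by K. Rumelhart, 1992.

\bibitem[Br]{Br} P. Broussous,
{\it Orbits of a symmetric subgroup in the Bruhat--Tits building},
arXiv:2406.17459.

\bibitem[C]{C} W. Casselman,
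{\it Introduction to the theory of admissible representations of
$p$-adic reductive groups}, notes, 1995.

\bibitem[D]{D} P. Delorme,
{\it Neighborhoods at infinity and the Plancherel formula for a reductive
$p$-adic symmetric space}, arXiv:1404.1720.

\bibitem[DS]{DS} P. Delorme and V. S\'echerre,
{\it An analogue of the Cartan decomposition for $p$-adic symmetric
spaces of split $p$-adic reductive groups},
Pacific J. Math. {\bf 251} (2011), 1--21; see also arXiv:math/0612545.

\bibitem[KT1]{KT1} S. Kato and K. Takano,
{\it Subrepresentation theorem for $p$-adic symmetric spaces},
Int. Math. Res. Not. (2008); arXiv:0706.0567.

\bibitem[KT2]{KT2} S. Kato and K. Takano,
{\it Square integrability of representations on $p$-adic symmetric
spaces}, J. Funct. Anal. {\bf 258} (2010), 1427--1451; arXiv:0902.2302.

\bibitem[L]{L} N. Lagier,
{\it Terme constant de fonctions sur un espace sym\'etrique r\'eductif
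$p$-adique}, J. Funct. Anal. {\bf 254} (2008), 1088--1145.

\bibitem[R]{R} D. Renard,
{\it Repr\'esentations des groupes r\'eductifs $p$-adiques},
Cours Sp\'ecialis\'es {\bf 17}, Soc. Math. France, 2010;
English version, arXiv:2607.08308.

\bibitem[Sh]{Sh} G. Shtotland,
{\it Iwahori Matsumoto presentation for modules of Iwahori fixed
functions on symmetric spaces}, arXiv:2406.16070.

\bibitem[Sp]{Sp} T. A. Springer,
{\it Some results on algebraic groups with involutions},
Adv. Stud. Pure Math. {\bf 6} (1985), 525--543.

\bibitem[T]{T} J. Tits,
{\it Reductive groups over local fields},
Proc. Sympos. Pure Math. {\bf 33}, Part 1 (1979), 29--69.

\bibitem[V]{V} M.-F. Vign\'eras,
{\it The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I},
Compos. Math. {\bf 152} (2016), 693--753.

\end{thebibliography}

\end{document}
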